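# The Price of Neyman's Null: Optimal Power for Unified Randomization Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomization test can be both exact for Fisher's sharp null and asymptotically valid for Neyman's weak null. Existing constructions, including Gaussian prepivoting, achieve this by reproducing a large-sample test based on the difference in means. They therefore give up the efficiency of rank and score statistics against constant effects. We show that part of this loss is avoidable.

For one outcome, we construct a single test with both guarantees whose local power strictly exceeds that of the two-sided studentized test, at every nonzero constant effect and every non-Gaussian outcome distribution. For many independent, identically distributed outcomes, we find the exact minimax power among all tests with both guarantees, and we approach it adaptively by prepivoting. The efficiency relative to Hotelling's test is unbounded over outcome distributions and is determined by a projection onto monotone functions. For tails heavier than Gaussian, it is strictly below the efficiency available when validity is required only under random sampling.

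## 1 Introduction

A randomized experiment can test two hypotheses of no effect. Fisher's sharp null says that treatment changes no unit's outcome, and it can be tested exactly with any statistic. This freedom matters for power. Against constant effects, suitable rank tests are never less efficient than the difference in means (Chernoff and Savage, 1958), and the gains can be large with heavy tails (Ghosh et al., 2021; Athey et al., 2023). Neyman's weak null says only that the effects average to zero. Rank tests are invalid for it, because two distributions with equal means can have very different ranks.

A substantial literature builds tests that are exact for the sharp null and asymptotically valid for the weak null. We call these tests *unified*. Ding (2017), Loh et al. (2017) and Wu and Ding (2021) obtain them by studentization. Cohen and Fogarty (2022) give a general construction, Gaussian prepivoting, based on Anderson's theorem. Fogarty (2026) extends the underlying comparison to convex sets without symmetry, and Sudijono et al. (2026) prove finite-sample validity for binary outcomes in balanced designs.

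All of these tests are built on estimates of the average effect. Sharper variance bounds (Aronow et al., 2014) do not increase their local power against constant effects, where the usual variance estimator is already consistent. This leaves a basic question: how much power must a test of Fisher's null surrender in order to be valid for Neyman's?

We give two answers. With one outcome, the standard two-sided test surrenders too much. Theorem 1 improves its local power against every nonzero constant effect at every non-Gaussian distribution, with no loss at the Gaussian.

With many outcomes, Theorem 2 finds the exact price. Let the outcomes have common distribution $P$, with variance one and Fisher information $\mathcal I$. The best efficiencies relative to Hotelling's test are as follows.

| Class of tests | Best efficiency | Laplace outcomes |
|---|---|---|
| Based on the difference in means | $1$ | $1$ |
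| Unified | $e(P)$ | $\sqrt{8/3}$ |
| Exact for the sharp null, valid for equal means under random sampling | $\sqrt{2\mathcal I-1}$ | $\sqrt3$ |
| Exact for the sharp null only | $\mathcal I$ | $2$ |

Here
$$
e(P)=\sup_m\frac{\sqrt2\,\mathbb E_P\,m'(y)}{\{\operatorname{Var}_P m(y)+\operatorname{Cov}_P(y,m(y))^2\}^{1/2}},\tag{1}
$$
where the supremum is over smooth increasing functions, as made precise in §3.

Both results start from one observation. If $m$ is increasing, each unit's effects on $y$ and on $m(y)$ have the same sign. This fixes the sign of a term in the randomization covariance that cannot be estimated. Our lower bound shows that, with many outcomes, no other information about the pairing of potential outcomes improves minimax power.

Several ingredients have precedents. The formula in §4 is the $p$-value of Hoff (2022), which descends from Pratt (1963) and resembles the conditional tests of Moreira (2003). Hoff requires auxiliary information independent of the test statistic. That independence fails in a finite population, and Lemma 1 replaces it. Monotone projections of a score appear in the theory of convex $M$-estimation of Feng et al. (2024). The last step of our lower bound uses the Gaussian mixture method of Ingster and Suslina (2003).

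Section 2 sets out the framework, and §3 collects facts about monotone scores. The main results are in §4 and §5. Section 6 proves the Gaussian comparison and explains the lower bound, and §7 discusses limitations. The appendix contains the remaining proofs.

## 2 Notation and review

### 2.1 Notation for finite populations

Unit $i=1,\dots,N$ has fixed potential outcomes $y_i(1),y_i(0)\in\mathbb R^d$ and effect $\tau_i=y_i(1)-y_i(0)$. The assignment $Z$ is uniform over binary vectors with $n_1$ ones, and we observe $y_i(Z_i)$. Put
$$
n_0=N-n_1,\qquad p_N=n_1/N,\qquad q_N=n_0/N,\qquad \sigma_N^2=1/n_1+1/n_0 .
$$
The sharp null $H_F$ states that every $\tau_i=0$. The weak null $H_N$ states that $\sum_i\tau_i=0$.

A Fisher randomization test holds the observed outcomes fixed and recomputes a statistic over all assignments. It rejects when the upper tail of this *reference distribution* at the observed value is at most $\alpha$. We write $\bar\Phi=1-\Phi$ and $z_\alpha=\bar\Phi^{-1}(\alpha)$, and take $0<\alpha<1/2$ throughout.

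### 2.2 Regularity conditions

**Assumption 1.** $p_N\to p\in(0,1)$. We write $q=1-p$.

**Assumption 2.** The averages $N^{-1}\sum_i\{|y_i(1)|^4+|y_i(0)|^4\}$ are bounded. The sum of the finite population covariance matrices of $y(1)$ and $y(0)$ has smallest eigenvalue bounded away from zero for large $N$.

We fix arm sizes satisfying Assumption 1, and call a sequence of populations *regular* if it satisfies Assumption 2.

### 2.3 Unified tests and local power

A sequence $\varphi=(\varphi_N)$ of possibly randomized tests is **unified** if:

- $\mathbb E\varphi_N\le\alpha$ in every population satisfying $H_F$;
- $\limsup_N\mathbb E\varphi_N\le\alpha$ along every regular sequence satisfying $H_N$.

Let $P$ be a distribution on $\mathbb R$ with positive variance and finite fourth moment, and let $h\in\mathbb R^d$. Let $\mathcal A(P,h)$ consist of the regular sequences in which $\tau_i=\sigma_Nh$ for all $i$ and the empirical distribution of the $y_i(0)$ converges weakly to $P^{\otimes d}$. Define the local power by
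$$
\beta(\varphi;P,h)=\inf_{\mathcal A(P,h)}\ \liminf_{N\to\infty}\mathbb E\varphi_N .
$$
The distribution $P$ enters only the power criterion. Validity is required for arbitrary dependence among outcomes and arbitrary heterogeneity of effects.

## 3 Useful results for monotone scores

### 3.1 The unidentified covariance has a sign

For $L>1$, let $\mathcal M_L$ be the set of functions $m:\mathbb R\to\mathbb R$ such that $m(0)=0$, $L^{-1}\le m'\le L$, and $m'$ is $L$-Lipschitz. This set is convex and contains the identity. It is compact under locally uniform convergence of derivatives. The supremum in (1) is over $\bigcup_L\mathcal M_L$.

Apply $m$ coordinatewise, and let $U=(X,M)\in\mathbb R^{2d}$ be $\sigma_N^{-1}$ times the treated-minus-control difference in means of $(y,m(y))$. Let $S_z$ and $\hat S_z$ be the population and sample covariance matrices of $(y,m(y))$ under treatment $z$. Put
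$$
B_N=q_NS_1+p_NS_0,\qquad \hat B=q_N\hat S_1+p_N\hat S_0 .
$$
Neyman's formula gives $\operatorname{Cov}U=B_N-D_N$. Here $D_N$ is $p_Nq_N$ times the population covariance of $(\tau_i,\Delta_i)$, where $\Delta_i=m(y_i(1))-m(y_i(0))$.

Under $H_N$ we have $\mathbb EU=(0,\nu_N)$, where $\nu_N$ is unknown and may diverge. Every unit satisfies $\tau_i\cdot\Delta_i\ge(|\tau_i|^2+|\Delta_i|^2)/(2L)$. Since the $\tau_i$ sum to zero, $D=D_N$ satisfies
$$
\operatorname{tr}D_{XM}\ \ge\ \frac{\operatorname{tr}D}{2L}.\tag{2}
$$

### 3.2 Choosing the score from the data

For a nondegenerate distribution $Q$ on $\mathbb R$, define
$$
\theta(m,Q)=\frac{\operatorname{Var}_Q(y)\,\mathbb E_Qm'}{\operatorname{Cov}_Q(y,m)},\qquad
\omega^2(m,Q)=\frac{\operatorname{Var}_Q(y)\operatorname{Var}_Q(m)}{\operatorname{Cov}_Q(y,m)^2}-1 .
$$
When $P$ has variance one, the ratio in (1) equals $\theta/(1+\omega^2/2)^{1/2}$.

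Select $\lceil N^{1/4}\rceil$ *pilot* units at random, independently of $Z$. Let $\hat P$ be the empirical distribution of the first coordinate of their observed outcomes. Each of our tests chooses $m\in\mathcal M_L$ by maximizing a function of $\theta(m,\hat P)$ and $\omega^2(m,\hat P)$. If $\hat P$ is degenerate, we take the identity.

The pilot units stay in the analysis, and the score stays fixed across reassignments. Under $H_F$ the score does not depend on $Z$, so the randomization test remains exact.

**Proposition 1.** *Take a regular sequence, and condition on any sequence of pilot sets and pilot assignments. Let $u_N$, $B_N$ and $D_N$ be the mean and matrices of §3.1, computed as if the selected score were fixed. Every subsequence has a further subsequence on which*
$$
B_N\to B,\qquad D_N\to D,\qquad U-u_N\Rightarrow\mathcal N(0,B-D),\qquad \|\hat B-B_N\|=o_p(N^{-1/4}).
$$
*The same holds without conditioning for any deterministic sequence of scores in $\mathcal M_L$.*

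## 4 A more powerful test for one outcome

Let $d=1$, and choose $m\in\mathcal M_L$ to maximize $4\theta(m,\hat P)-\omega^2(m,\hat P)$. Define
$$
\tilde X=\frac{X}{\hat B_{XX}^{1/2}},\qquad
\tilde M=\frac{\hat B_{XX}^{1/2}\,M}{\hat B_{XM}},\qquad
G(\tilde X,\tilde M)=\bigl|\Phi(\tilde X)+\Phi(\tilde M)-1\bigr|,
$$
with $G=0$ if $\hat B_{XX}=0$. Note that $M$ is scaled by its covariance with $X$, not by its standard error. Let $\varphi^*$ be the Fisher randomization test based on $G$.

When $m$ is the identity, $G$ is the Gaussian prepivoted absolute difference in means. That test, like the studentized test, has local power $\beta_0(h/\operatorname{sd}(P))$, where
$$
\beta_0(h)=\bar\Phi(z_{\alpha/2}-h)+\bar\Phi(z_{\alpha/2}+h).
$$

**Theorem 1.** *Let $\alpha\le0.15$ and $L>1$. The test $\varphi^*$ is unified. For every $P$ and $h$,*
$$
\beta(\varphi^*;P,h)\ \ge\ \beta_0(h/\operatorname{sd}(P)),
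$$
*and the inequality is strict whenever $h\ne0$ and $P$ is not Gaussian.*

The test uses the score to divide $\alpha$ between the two tails of the mean statistic. It uses no knowledge of $P$, and $P$ need not have a density. The proof also shows that any prespecified $m\in\mathcal M_L$ gives a unified test, which gains power whenever $\theta>1$ and $\omega^2\le2(\theta-1)$.

**Example 1 (Laplace outcomes).** Let $\alpha=0.05$ and $h/\operatorname{sd}(P)=2.8$, so the usual test has power $0.80$. Scores approaching the sign function have $(\theta,\omega)\to(2,1)$. In that limit, $R=\tilde M-\tilde X$ is $\mathcal N(2.8,1)$ and independent of $\tilde X$. The upper critical value for $\tilde X$ is below $1.69$ when $R\ge1$, and at most $1.96$ when $R\ge0$. The power therefore exceeds $0.86$. The one-sided test that knows the sign of the effect has power $0.88$.

## 5 The price of unification with many outcomes

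### 5.1 Prepivoting by the least favorable Gaussian law

For general $d$, choose $m\in\mathcal M_L$ to maximize $\theta/(1+\omega^2/2)^{1/2}$ at $\hat P$. For a positive semidefinite $2d\times2d$ matrix $B$, put
$$
T_B(X,M)=\frac{X\cdot M-\operatorname{tr}B_{XM}}{\bigl(1+M^{\mathsf T}B_{XX}M+\|B_{XM}\|_F^2\bigr)^{1/2}} .
$$
The observed statistic is $T=T_{\hat B}(U)$. Under $H_N$, the factor $X$ has mean zero, so an effect on $m(y)$ does not bias $X\cdot M$. By (2), heterogeneous effects can only lower its mean relative to $\operatorname{tr}B_{XM}$.

Define
$$
\pi(t;B)=\sup\ \mathbb P\{T_B(U^*)\ge t\},\qquad U^*\sim\mathcal N\bigl((0,\nu),B-D\bigr),
$$
where the supremum is over $\nu\in\mathbb R^d$ and matrices $0\preceq D\preceq B$ satisfying (2). The test $\varphi^L$ rejects when the Fisher randomization test based on $T$ rejects and also
$$
\sup\bigl\{\pi(T;B):B\succeq0,\ \|B-\hat B\|\le N^{-1/4}\bigr\}\le\alpha .
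$$
Maximizing over a neighborhood of the estimate follows Berger and Boos (1994). Lemma B shows that, for many independent outcomes, the resulting critical value is approximately $z_\alpha$.

### 5.2 The efficiency bound

**Condition 1.** The distribution $P$ has mean zero, variance one, a finite fourth moment and an absolutely continuous density $f$. Its score $s=-f'/f$ has $\mathcal I=\mathbb E_Ps^2<\infty$.

Say that a class of tests has **efficiency** $e$ at $P$ if, for every $\lambda>0$,
$$
\lim_{d\to\infty}\ \sup_{\varphi}\ \inf_{|h|^2\ge\lambda\sqrt{2d}}\beta(\varphi;P,h)=\Phi(e\lambda-z_\alpha).
$$
The supremum is over the class, and the competing tests may depend on $P$ and $\lambda$.

Hotelling's test has efficiency one. No test of the limiting difference in means $\mathcal N(h,I_d)$ does better, since the chi-squared test is minimax in that model. At a fixed effect size, $|h|^2$ is proportional to $N$, so $e$ is a ratio of required sample sizes.

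**Theorem 2.**

*(a) For every $d$ and $L>1$, the test $\varphi^L$ is unified.*

*(b) Under Condition 1, for every $\lambda>0$,*
$$
\liminf_{d\to\infty}\ \inf_{|h|^2\ge\lambda\sqrt{2d}}\beta(\varphi^L;P,h)\ \ge\ \Phi\{e_L(P)\lambda-z_\alpha\}.
$$
*Here $e_L(P)$ is the maximum of the ratio in (1) over $\mathcal M_L$, so $e_L(P)\uparrow e(P)$ as $L\to\infty$.*

*(c) Under Condition 1, the class of all unified tests has efficiency exactly $e(P)$.*

For comparison, call a test *sampling-valid* if it is exact under $H_F$ and has asymptotic level $\alpha$ when the units are drawn independently from a law with $\mathbb E\tau=0$. That law may vary with $N$, subject to the analogue of Assumption 2.

**Proposition 2.** *Under Condition 1, the sampling-valid tests have efficiency $\sqrt{2\mathcal I-1}$. The tests required only to be exact under $H_F$ have efficiency $\mathcal I$.*

**Corollary 1.** *Under Condition 1,*
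$$
1\le e(P)\le\sqrt{2\mathcal I-1}.
$$
*The first inequality is an equality exactly when $P$ is Gaussian. The second is an equality exactly when $2s(y)-y$ agrees $P$-almost everywhere with a nondecreasing function. Moreover,*
$$
\sqrt{\mathcal J}\le e(P)\le\sqrt{2\mathcal J},\qquad
\mathcal J=\sup_m\frac{(\mathbb E_Pm')^2}{\operatorname{Var}_Pm},
$$
*with the supremum taken as in (1).*

For log-concave $P$ we have $\mathcal J=\mathcal I$. Unification then replaces the available efficiency by roughly its square root. In general, scores approaching the distribution function give $\mathcal J\ge12(\int f^2)^2$, so the gain over Hotelling's test is unbounded.

Monotonicity of $2s(y)-y$ forces sub-Gaussian tails. For any heavier-tailed $P$, validity in every finite population is therefore strictly more costly than validity under sampling. This holds even though Neyman's covariance estimator is conservative in every finite population.

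**Example 2 (Laplace outcomes, continued).** Here $s=\sqrt2\operatorname{sign}(y)$ and $\mathcal I=2$. Replace a nondecreasing $m$ by its average on each half-line. This preserves $\mathbb E_Pms$, which equals $\mathbb E_Pm'$ for the scores in (1), and it increases neither term in the denominator. The sign function is therefore optimal, and $e(P)^2=4/(1+\frac12)=8/3$. Hotelling's test needs about $63\%$ more units to match the best unified test.

## 6 Gaussian comparison and least favorable populations

### 6.1 A comparison for a nonconvex acceptance region

The acceptance region of $G$ is not convex, and $M$ need not be centered. Neither Anderson's theorem nor the theorem of Fogarty (2026) applies. The following comparison takes their place.

**Lemma 1.** *Let $(X,M)$ be jointly Gaussian with $\mathbb EX=0$, $\operatorname{Var}X\le1$ and $\operatorname{Cov}(X,M)\le1$. The mean and variance of $M$ are arbitrary. Then*
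$$
\mathbb P\{G(X,M)\ge1-\alpha\}\le\alpha\qquad\text{for }\alpha\le\bar\Phi(1)=0.158\ldots
$$
*If $\operatorname{Var}X=\operatorname{Cov}(X,M)=1$, then $G(X,M)$ is uniform on $[0,1]$.*

*Proof.* The event is the disjoint union of
$$
\{\bar\Phi(X)+\bar\Phi(M)\le\alpha\}\qquad\text{and}\qquad\{\bar\Phi(-X)+\bar\Phi(-M)\le\alpha\}.
$$
It is empty if $X=0$, so suppose $v=\operatorname{Var}X>0$. Write $M=aX+w$ with $w$ independent of $X$, and condition on $w$. The hypotheses give $v\le1$ and $av\le1$.

Suppose $a=1$. The two events are $\{X\ge b\}$ and $\{-X\ge b+w\}$, where $\bar\Phi(b)+\bar\Phi(b+w)=\alpha$. When $v=1$, their total probability is $\alpha$. This calculation holds for all $\alpha\in(0,1)$ and proves uniformity. For $\alpha<1/2$ both thresholds are positive, so reducing $v$ lowers the probability. Reducing $a$ shrinks both events. This settles $a\le1$.

Now let $a=t^2>1$. For $x>z_\alpha$, define the decreasing involution $\psi$ by $\bar\Phi(x)+\bar\Phi(\psi(x))=\alpha$. The two events are $\{X\ge b/t\}$ and $\{-X\ge b'/t\}$, where
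$$
\psi(b/t)=tb+w,\qquad \psi(b'/t)=tb'-w .\tag{3}
$$
Since $v\le t^{-2}$, their total probability is at most $\bar\Phi(b)+\bar\Phi(b')$. It suffices to show that $b'\ge c$, where $c=\psi(b)$.

The function $u\mapsto\bar\Phi(e^u)$ is convex for $u\ge0$, and $z_\alpha\ge1$. Hence the set $\{(u,u'):\bar\Phi(e^u)+\bar\Phi(e^{u'})\le\alpha\}$ is convex. It is the epigraph of $u\mapsto\log\psi(e^u)$. That function has slope $-k$ at $\log b$ and slope $-1/k$ at $\log c$, where $k=b\Phi'(b)/\{c\Phi'(c)\}$. Its tangent lines give
$$
\psi(b/t)\ge ct^k,\qquad \psi(c/t)\ge bt^{1/k}.
$$
If $b'<c$, then (3) and the inequality $t^r\ge t\{1+(r-1)\log t\}$ yield
$$
t(b+b')>ct^k+bt^{1/k}\ge t(b+c)+t(\log t)(k-1)(c-b/k).
$$
Since $x\Phi'(x)$ decreases on $[1,\infty)$, we have $k\ge1$ exactly when $c\ge b$. The last term is therefore nonnegative, which contradicts $b'<c$. ∎

### 6.2 A proof sketch for Theorem 2(c)

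Consider one outcome coordinate, and the differences in means of all its transformations. Let $x$ denote the identity function. A random constant effect of variance $\delta$ changes the covariance operator of these differences by $\delta\,s\otimes s$. We seek null populations that imitate this change.

Perturbing the two marginal distributions, while keeping their means equal, imitates the part orthogonal to $x$. Under random sampling nothing more is possible. The remainder has norm $\delta\sqrt{2\mathcal I-1}$.

A finite population offers a second device. Give a small fraction of the units effects of order one, and condition these effects to sum to zero. The conditioning changes the covariance between the mean and the other transformations. The attainable changes form a cone whose dual is the set of nondecreasing functions. Optimizing over that cone reduces the remainder to $\delta\,e(P)$. Appendix B.4 gives the proof.

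## 7 Discussion

### 7.1 Limitations and open questions

The exact constant in Theorem 2 concerns independent, identically distributed coordinates, with $N\to\infty$ before $d\to\infty$. We have not found the optimum for fixed $d$, for dependent coordinates or for rerandomized designs. The test in §4 has a closed-form statistic once the score is chosen. The calibration in §5 requires an optimization for which we give no efficient algorithm.

Our power comparisons concern constant effects. The new tests can lose power when treatment moves the mean and the score in opposite directions. Their validity under $H_N$ is unaffected by such configurations.

### 7.2 Summary

Validity for Neyman's null does not confine a randomization test to the difference in means. Monotone scores improve the classical two-sided test against constant effects at every non-Gaussian distribution. With many outcomes, they recover all the minimax efficiency that any unified test can have.

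# Appendix

## A Useful lemmas

**Lemma A.** *Let $h\ne0$, and let $X\sim\mathcal N(h,1)$ and $R\sim\mathcal N(ah,\omega^2)$ be independent, with $a>0$ and $\omega^2\le2a$. Then $\mathbb P\{G(X,X+R)\ge1-\alpha\}>\beta_0(h)$.*

*Proof.* By symmetry, take $h>0$. For $0<u<\alpha$, put $b=z_u$, $b'=z_{\alpha-u}$ and $\gamma(u)=\bar\Phi(b-h)+\bar\Phi(b'+h)$. Then
$$
\gamma'(u)=e^{-h^2/2}(e^{hb}-e^{-hb'})>0 .
$$
Given $R=r$, the rejection probability is $\gamma(u_r)$, where $u_r$ solves $b'-b=r$. The map $r\mapsto u_r$ is increasing, $u_{-r}=\alpha-u_r$, and $\gamma(u_0)=\beta_0(h)$. This proves the claim when $\omega=0$.

Otherwise put $\kappa=a/\omega^2\ge1/2$. Given $|R|=r>0$, the values $\pm r$ have weights proportional to $e^{\pm\kappa hr}$. The function $e^{\kappa hr}\gamma(u)+e^{-\kappa hr}\gamma(\alpha-u)$ has derivative
$$
2e^{-h^2/2}\bigl[\cosh\{h(b+\kappa r)\}-\cosh\{h(b'-\kappa r)\}\bigr].
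$$
For $\alpha/2\le u<u_r$ we have $b'-b<r\le2\kappa r$, so $|b'-\kappa r|<b+\kappa r$. The derivative is then positive. Hence the rejection probability given $|R|=r$ exceeds $\beta_0(h)$. ∎

**Lemma B.** *Let $C=\begin{pmatrix}1&\rho\\ \rho&v\end{pmatrix}\succeq0$ with $v>0$, and suppose $\|B^{(d)}-C\otimes I_d\|\to0$ in operator norm. For every $t>0$,*
$$
\limsup_{d\to\infty}\pi(t;B^{(d)})\le\bar\Phi(t).
$$

*Proof.* Take any admissible sequence $(\nu,D)$. Write $B=B^{(d)}$, $V=B-D$ and $r_d^2=|\nu|^2+d(v+\rho^2)$. By (2), the numerator of $T_B(U^*)$ has mean at most $-\operatorname{tr}D/(2L)$.

Its variance is $\nu^{\mathsf T}V_{XX}\nu+2\operatorname{tr}(AVAV)$, where $A$ is the symmetric matrix of the form $X\cdot M$. Since $0\preceq V\preceq B$,
$$
\operatorname{tr}(AVAV)\le\operatorname{tr}(AVAB)\le\operatorname{tr}(ABAB).
$$
The variance is therefore at most $\{1+o(1)\}r_d^2$. If $\operatorname{tr}D/r_d\to\infty$, Chebyshev's inequality finishes the proof. Passing to a subsequence, we may assume $\operatorname{tr}D=O(r_d)$.

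Then $|M|^2$ has mean $|\nu|^2+dv+o(r_d^2)$ and variance $O(r_d^2)$. The denominator is thus $\{1+o_p(1)\}r_d$.

After diagonalization, the centered numerator is $\sum_j\{a_j(\xi_j^2-1)+b_j\xi_j\}$, with independent standard normal $\xi_j$ and bounded $a_j$. Each cumulant of fixed order at least three is $O(r_d^2)$. Every subsequential limit of the centered numerator divided by $r_d$ is therefore centered Gaussian, with variance at most one. The mean of the numerator is nonpositive, and the claim follows. ∎

For the next lemma, assume Condition 1 and work in the space $L^2_0(P)$ of centered functions. Write $x(y)=y$ and $g_\perp=g-\langle g,x\rangle x$. Integration by parts gives $\mathbb E_Pm'=\langle m,s\rangle$ for Lipschitz $m$, and in particular $\langle x,s\rangle=1$. The Hilbert norms
$$
\|g\|_*^2=\langle g,x\rangle^2+2\|g_\perp\|^2,\qquad
\|m\|_\circ^2=\langle m,x\rangle^2+\tfrac12\|m_\perp\|^2
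$$
are dual to each other.

Let $\mathcal C$ be the closed cone of nondecreasing elements of $L^2_0(P)$. Truncating, smoothing and adding a small multiple of $x$ shows that the centered members of $\bigcup_L\mathcal M_L$ are dense in $\mathcal C$. Thus
$$
e(P)=\sup_{m\in\mathcal C\setminus\{0\}}\frac{\langle m,s\rangle}{\|m\|_\circ}.\tag{4}
$$

Call $k(y,y')$ a *kernel* if it is measurable, symmetric, bounded, bounded away from zero on $K^2$ and zero elsewhere, for some $K=[-a,a]$ with $P(K)>0$. Kernels form a convex cone. Put
$$
\ell_k(y)=\int(y-y')k(y,y')\,dP(y').
$$
This function is bounded and centered. By symmetry,
$$
\langle m,\ell_k\rangle=\frac12\iint(y-y')\{m(y)-m(y')\}k(y,y')\,dP(y)\,dP(y').\tag{5}
$$
In particular, $\langle x,\ell_k\rangle>0$.

**Lemma C.** $\ \inf_k\|s+\ell_k\|_*\le e(P)$.

*Proof.* Suppose the infimum $e'$ is positive. Separate the open $\|\cdot\|_*$-ball of radius $e'$ from the convex set $\{s+\ell_k\}$. This gives $m$ with $\|m\|_\circ=1$ and $\langle m,s+\ell_k\rangle\ge e'$ for every kernel.

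Scaling $k$ to zero gives $\langle m,s\rangle\ge e'$. Scaling it to infinity gives $\langle m,\ell_k\rangle\ge0$ for every kernel. By (5), $(y-y')\{m(y)-m(y')\}\ge0$ almost everywhere, so $m\in\mathcal C$. Now apply (4). ∎

## B Proofs of the main results

### B.1 Proof of Proposition 1

For deterministic scores, $|m(y)|\le L|y|$ gives bounded fourth moments. The finite population central limit theorem (Li and Ding, 2017, Theorem 5) then gives the Gaussian limit along any subsequence on which the population covariances converge. Chebyshev's inequality gives $\hat B-B_N=O_p(N^{-1/2})$.

To generate the conditional law of $Z$, start from an unconditional assignment and overwrite it on the pilot. Then restore the arm sizes by switching uniformly chosen units outside the pilot. This changes $O(N^{1/4})$ assignments.

By Hölder's inequality, the sums of $|y_i(z)|$ and $|y_i(z)|^2$ over the changed units are $O(N^{7/16})$ and $O(N^{5/8})$. Hence $U$ changes by $O(N^{-1/16})$ and $\hat B$ by $O(N^{-3/8})$. ∎

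We use two consequences below.

*Reference distributions.* A reference distribution is the randomization distribution, with a fixed score, in the population imputed under $H_F$. That population has bounded fourth moments. Its outcome covariance is bounded below with probability tending to one. Proposition 1 therefore applies to it, with mean zero and $D=0$.

*Local alternatives.* Under $\mathcal A(P,h)$, the pilot distribution converges to $P$ weakly and in second moment, in probability. We may restrict to pilot sequences with these limits. By compactness, $\theta(m,\hat P)$ and $\omega^2(m,\hat P)$ converge uniformly on $\mathcal M_L$. Along subsequences, the selected score thus converges to a maximizer $m$ of the criterion at $P$. Since $D_N\to0$,
$$
U\Rightarrow\mathcal N\bigl((h,\mu h),\,C_m\otimes I_d\bigr),\qquad \hat B\to_p C_m\otimes I_d,\tag{6}
$$
where $\mu=\mathbb E_Pm'$ and $C_m$ is the covariance matrix of $(y,m(y))$ under $P$.

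### B.2 Proof of Theorem 1

Exactness was shown in §3.2. Proposition 1 and the last part of Lemma 1 show that the reference distribution of $G$ converges to the uniform distribution in probability. The critical value therefore converges to $1-\alpha$.

*Validity.* Under $H_N$, condition on the pilot and take a subsequence as in Proposition 1 on which $\nu_N\to\nu\in[-\infty,\infty]$. We have $B_{XM}\ge B_{XX}/L>0$.

If $\nu$ is finite, $(\tilde X,\tilde M)$ has a Gaussian limit. Its first coordinate is centered with variance at most one. Its covariance is $1-D_{XM}/B_{XM}$, which is at most one by (2). Lemma 1, applied at levels decreasing to $\alpha$, bounds the limiting rejection probability by $\alpha$.

If $\nu=\pm\infty$, then $G=\Phi(\pm\tilde X)+o_p(1)$, and the same bound holds. The pilot sequence was arbitrary, so $\varphi^*$ is unified.

*Power.* Put $\tilde h=h/\operatorname{sd}(P)$. By (6), $\tilde X$ and $\tilde M-\tilde X$ converge to independent variables with laws $\mathcal N(\tilde h,1)$ and $\mathcal N((\theta-1)\tilde h,\omega^2)$. Here $(\theta,\omega)$ belongs to a maximizer $m$ of $4\theta-\omega^2$ at $P$.

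Convex combinations of $m$ and the identity realize all pairs $(1+t(\theta-1),t\omega)$ with $0\le t\le1$. Maximality at $t=1$ gives $\omega^2\le2(\theta-1)$.

If $P$ is Gaussian, Stein's identity gives $\theta=1$. Then $\omega=0$, and the power is $\beta_0(\tilde h)$. If $h=0$, the power is $\alpha$ by Lemma 1.

If $P$ is not Gaussian, Stein's characterization gives a smooth, compactly supported $g$ with $\operatorname{Var}_P(y)\,\mathbb E_Pg'>\operatorname{Cov}_P(y,g)$. For small $\varepsilon>0$, the score $y+\varepsilon\{g(y)-g(0)\}$ lies in $\mathcal M_L$. It has $\theta-1$ positive and of order $\varepsilon$, while $\omega^2=O(\varepsilon^2)$. The maximum of the criterion therefore exceeds $4$, and every maximizer has $\theta>1$.

Lemma A gives a strict gain at each maximizer when $h\ne0$. The maximizers form a compact set, and the limiting power is continuous in $(\theta,\omega)$. The gain thus remains strict after taking the infimum over $\mathcal A(P,h)$. ∎

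### B.3 Proof of Theorem 2(a) and (b)

*Part (a).* Exactness holds because the Fisher randomization test must reject. Under $H_N$, condition on the pilot and put $c_N=\inf\{t:\pi(t;B_N)\le\alpha\}$. Taking $D=0$ and $|\nu|\to\infty$ shows that $\pi(t;B_N)\ge\bar\Phi(t)$, so $c_N\ge z_\alpha>0$.

By Proposition 1, rejection implies $T\ge c_N$ outside an event of vanishing probability. Pass to a subsequence on which that proposition applies and $c_N\to c\in[z_\alpha,\infty]$.

Suppose $|\nu_N|\to\infty$, and pass to a subsequence with $\nu_N/|\nu_N|\to u$. Then
$$
T=\frac{u\cdot X}{(u^{\mathsf T}B_{XX}u)^{1/2}}+o_p(1).
$$
The limit is centered Gaussian with variance at most one, which gives the required bound.

Otherwise, take $\nu_N\to\nu$ and let $U_N^*\sim\mathcal N((0,\nu_N),B_N-D_N)$. Both $T$ and $T_{B_N}(U_N^*)$ converge in law to the same variable $T_\infty$. The case $c=\infty$ is immediate. If $c$ is finite, (2) and the definition of $c_N$ give $\mathbb P(T_\infty>t)\le\alpha$ for all $t>c$.

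It remains to exclude an atom at $c$. The variable $T_\infty$ is a real analytic function of a standard Gaussian vector, so an atom would make it identically equal to $c>0$. But its numerator has mean $-\operatorname{tr}D_{XM}\le0$. Hence $\limsup\mathbb P(T\ge c_N)\le\alpha$.

*Part (b).* Fix $t>z_\alpha$. By Lemma B and compactness, for all large $d$ we have $\pi(t;B)<\alpha$ whenever $\|B-C_m\otimes I_d\|\le1/d$ for some $m\in\mathcal M_L$.

Fix such a $d$. Under (6), the reference distribution of $T$ converges to the law indexed by $\nu=0$ and $D=0$ in the definition of $\pi$. Thus $T>t$ implies both rejection conditions, outside an event of vanishing probability. The local power is at least the minimum, over maximizers $m$, of
$$
\mathbb P\{T_B(U)>t\},\qquad B=C_m\otimes I_d,\qquad U\sim\mathcal N((h,\mu h),B).
$$

Write $\rho=\operatorname{Cov}_P(y,m)$ and $v=\operatorname{Var}_Pm$. The numerator has mean $\mu|h|^2$ and variance $d(v+\rho^2)+O(|h|^2)$. As $d\to\infty$, the squared denominator is $\{1+o_p(1)\}\{d(v+\rho^2)+\mu^2|h|^2\}$.

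If $|h|^2/\sqrt d\to\infty$, the statistic diverges in probability. If $|h|^2=O(\sqrt d)$, the central limit theorem gives
$$
T_B(U)-e_L(P)\frac{|h|^2}{\sqrt{2d}}\Rightarrow\mathcal N(0,1).
$$
Both statements hold along any sequence of maximizers. Letting $t\downarrow z_\alpha$ proves (b). ∎

### B.4 Proof of Theorem 2(c)

Part (b) gives attainability. We now bound the power of an arbitrary unified test.

**Step 1: choosing directions.** For $\ell=\ell_k$ and centered $g_1,g_2\perp x$, define
$$
A_1=s\otimes s,\qquad A_0=g_1\otimes g_1+g_2\otimes g_2-\frac{\ell\otimes\ell}{\langle\ell,x\rangle}.
$$
If $g_1=s_\perp$ and $g_2=\ell_\perp/\langle\ell,x\rangle^{1/2}$, then
$$
A_1-A_0=\langle s+\ell,x\rangle\,x\otimes x+x\otimes(s+\ell)_\perp+(s+\ell)_\perp\otimes x .
$$
The Hilbert–Schmidt norm of this operator is $\|s+\ell\|_*$.

Bounded, compactly supported functions orthogonal to $1$ and $x$ are dense in $\{1,x\}^\perp$. Approximate $g_1$ and $g_2$ by such functions. Then add to $k$ a small constant on a large square, so that its interval $K$ contains their supports. By Lemma C, for any $e'>e(P)$ we can arrange that
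$$
\|A_1-A_0\|_{\mathrm{HS}}<e'.\tag{7}
$$

Fix these choices and a number $\lambda'>\lambda$. Put $\delta=\lambda'\sqrt{2/d}$ and $\varepsilon=\delta/(2pq)$. Until Step 4, fix $d$ large enough that $\varepsilon\sup k\le1/2$. Let $\varphi$ be unified, and set
$$
\beta_d=\inf_{|h|^2\ge\lambda\sqrt{2d}}\beta(\varphi;P,h).
$$

**Step 2: the limit experiment and the alternatives.** Let $\mathbb P_N$ be the law under which $Z$ is completely randomized and the observed coordinates $Y_{ij}$ are independent draws from $P$. For $g$ in $E=\operatorname{span}(s,\ell,g_1,g_2)$, define
$$
W_{Nj}(g)=\sigma_N\sum_i(Z_i-p_N)g(Y_{ij}),\qquad H_{Nj}=N^{-1/2}\sum_i\ell(Y_{ij}).
$$
Under $\mathbb P_N$, these converge jointly to independent standard Gaussian vectors $W_j$ on $E$ and independent variables $H_j\sim\mathcal N(0,\|\ell\|^2)$.

Along a subsequence, $(\varphi_N,W_N,H_N)$ converges in law. Let $\phi(W,H)$ be the conditional expectation of the first limit coordinate given the others. Suppose a sequence of data laws has likelihood ratio $\Lambda(W_N,H_N)+o_p(1)$ with respect to $\mathbb P_N$, where $\Lambda$ is continuous and $\mathbb E\Lambda(W,H)=1$. By Le Cam's first and third lemmas (van der Vaart, 1998, Chapter 6), the sequence is contiguous to $\mathbb P_N$, and its rejection probability converges to $\mathbb E(\phi\Lambda)$.

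For $h,\eta\in\mathbb R^d$, draw $u_{ij}$ independently from $(1+N^{-1/2}\eta_j\ell)\,dP$, and set
$$
y_{ij}(1)=u_{ij}+q_N\sigma_Nh_j,\qquad y_{ij}(0)=u_{ij}-p_N\sigma_Nh_j .
$$
Finite Fisher information and boundedness of $\ell$ give differentiability in quadratic mean. The log likelihood ratio is therefore
$$
\sum_j\Bigl\{h_jW_{Nj}(s)+\eta_jH_{Nj}-\tfrac12\bigl(h_j^2\mathcal I+\eta_j^2\|\ell\|^2\bigr)\Bigr\}+o_p(1).
$$
In the limit, $W_j\sim\mathcal N(h_js,I)$ and $H_j$ is shifted by $\eta_j\|\ell\|^2$.

With probability tending to one, these populations satisfy fixed bounds in Assumption 2, and their empirical distributions lie in shrinking neighborhoods of $P^{\otimes d}$. Every selection of such populations belongs to $\mathcal A(P,h)$. Hence $\phi$ has power at least $\beta_d$ whenever $|h|^2\ge\lambda\sqrt{2d}$, for every $\eta$.

**Step 3: populations satisfying the weak null exactly.** We construct the coordinates independently and suppress $j$. Fix $g\in\operatorname{span}(g_1,g_2)$ and $\eta\in\mathbb R$. For large $N$, define a law $\Pi_N$ for the pair $(y_1,y_0)$ as the sum of two parts:

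- on the diagonal, the measure
$$
\Bigl\{1-\varepsilon\int k(y,y')\,dP(y')+N^{-1/2}\eta\ell(y)\Bigr\}\,dP(y);
$$
- on $K^2$, the measure
$$
\Bigl\{\varepsilon k(y_1,y_0)+\sigma_N\frac{q_Ng(y_1)-p_Ng(y_0)}{P(K)}\Bigr\}\,dP(y_1)\,dP(y_0).
$$

Relative to $P$, its marginals have densities $1+N^{-1/2}\eta\ell+q_N\sigma_Ng$ and $1+N^{-1/2}\eta\ell-p_N\sigma_Ng$. Their means agree because $g\perp x$.

Draw $N$ units independently from $\Pi_N$. The log likelihood ratio of the observed data is
$$
W_N(g)+\eta H_N-\tfrac12\bigl(\|g\|^2+\eta^2\|\ell\|^2\bigr)+o_p(1).\tag{8}
$$
In particular, this data law and $\mathbb P_N$ are mutually contiguous.

We now condition on $S=N^{-1/2}\sum_i\tau_i$ being zero. Let $J$ be the set of off-diagonal units. For a small constant $c>0$, the event $|J|\ge cN$ has probability tending to one, and we restrict to it. For each such $J$, restrict the joint Lebesgue density of the free coordinates to the hyperplane $\sum_i\tau_i=0$, parametrized by eliminating one off-diagonal coordinate. Sum over $J$ and normalize.

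This defines a law $Q_N$ on populations satisfying $H_N$, and we draw $Z$ independently of the population. The restriction multiplies the density of the observed data by $f_N/\mathbb Ef_N$. Here $f_N$ is the conditional density at zero of $S$ on $\{|J|\ge cN\}$, given the observed data.

We compute $f_N$. Given the data, the $\tau_i$ are independent and bounded. A treated unit has conditional mean effect $\varepsilon\ell(Y_i)+O(N^{-1/2})$, and a control unit has $-\varepsilon\ell(Y_i)+O(N^{-1/2})$, uniformly. Each conditional mean has expectation zero. It follows that $\mathbb E(S\mid\text{data})=a(W_N,H_N)+o_p(1)$, where
$$
a(W,H)=\varepsilon\Bigl[2\sqrt{pq}\,\{W(\ell)-\langle g,\ell\rangle\}+(p-q)\{H-\eta\|\ell\|^2\}\Bigr].
$$
By (5), the conditional variance of $S$ converges to
$$
v_0=2\varepsilon\langle\ell,x\rangle-\varepsilon^2\|\ell\|^2 .
$$
This is positive, since an observed outcome in $K$ does not determine the effect.

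Given also $J$, each $\tau_i$ with $i\in J$ has uniformly bounded support and density, because $\sup f\le\sqrt{\mathcal I}$. Its characteristic function therefore satisfies
$$
|\chi_i(t)|\le e^{-c'\min(t^2,1)},\qquad\int|\chi_i(t)|^2\,dt\le C .
$$
The first bound follows from $1-|\chi_i(t)|^2=2\,\mathbb E\sin^2\{t(\tau_i-\tau_i')/2\}$, with $\tau_i'$ an independent copy. The second follows from Plancherel's theorem. Consequently, on $\{|J|\ge cN\}$,
$$
\int_{|t|>b}\prod_{i\in J}|\chi_i(t/\sqrt N)|\,dt\le\int_{|t|>b}e^{-cc't^2}\,dt+C\sqrt N\,e^{-c'(cN-2)} .
$$
On $|t|\le b$, apply the central limit theorem conditionally on the data. Fourier inversion then shows that $f_N$ is uniformly bounded and that
$$
f_N=(2\pi v_0)^{-1/2}\exp\{-a(W_N,H_N)^2/(2v_0)\}+o_p(1).
$$

The likelihood ratio under $Q_N$ thus has the form required in Step 2. Its limit law is the shifted Gaussian law from (8), conditioned on $a(W,H)+\sqrt{v_0}\,\xi=0$, where $\xi$ is an independent standard normal variable.

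Since $4pq+(p-q)^2=1$, the conditioning variable has variance $2\varepsilon\langle\ell,x\rangle$. It has mean zero, and its covariance with $W$ is $2\varepsilon\sqrt{pq}\,\ell$. The conditioned law therefore has
$$
W\sim\mathcal N\Bigl(g,\ I-\delta\,\frac{\ell\otimes\ell}{\langle\ell,x\rangle}\Bigr).\tag{9}
$$
The parameter $\eta$ again only shifts $H$.

It remains to check regularity. Each unobserved coordinate either equals the observed one or lies in $K$. Each population covariance dominates a fixed positive multiple of the corresponding sample covariance. By contiguity, the populations satisfy fixed bounds in Assumption 2 with probability tending to one.

A unified test has asymptotic level $\alpha$ uniformly over null populations obeying fixed bounds, since otherwise we could select a violating regular sequence. Hence $\phi$ has level $\alpha$ under all these limit laws, for any choices of $g$ and $\eta$ in the $d$ coordinates.

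**Step 4: averaging.** First we eliminate $H$. Give its shift the distribution $\mathcal N(0,r^2I_d)$, and define $\phi_r(W)=\int\phi(W,b)\,\mathcal N(0,r^2I_d)(db)$.

Let $H^0$ denote $H$ without its shift. Under both the null and the alternative laws, the averaged rejection probability differs from $\mathbb E\phi_r(W)$ by at most $\mathbb E|H^0|/r$. This follows from the total variation bound for Gaussian shifts, and it is uniform in $h$ and $g$. Thus $\phi_r$ has the level and power obtained above, up to errors that vanish as $r\to\infty$.

Under the alternative, draw the $h_j$ independently from $\mathcal N(0,\delta)$. Since $\lambda'>\lambda$, we have $\mathbb P(|h|^2\ge\lambda\sqrt{2d})\to1$ as $d\to\infty$. Under the null, take $g=\sqrt\delta(\xi_{j1}g_1+\xi_{j2}g_2)$ in coordinate $j$, with independent standard normal coefficients. By (9), the two mixture laws of $W$ are
$$
\mathcal N(0,I+\delta A_0)^{\otimes d}\qquad\text{and}\qquad\mathcal N(0,I+\delta A_1)^{\otimes d}.
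$$

After letting $r\to\infty$, we find that $\beta_d$ is at most the Neyman–Pearson power between these laws, plus $o(1)$ as $d\to\infty$. The space $E$ and the operators do not depend on $d$. Expanding the Gaussian densities shows that the log likelihood ratio converges to $\mathcal N(-\Gamma^2/2,\Gamma^2)$ under the first law and to $\mathcal N(\Gamma^2/2,\Gamma^2)$ under the second, where
$$
\Gamma^2=\tfrac12d\delta^2\|A_1-A_0\|_{\mathrm{HS}}^2=\lambda'^2\|A_1-A_0\|_{\mathrm{HS}}^2 .
$$
By (7), the limiting power is at most $\Phi(\lambda'e'-z_\alpha)$. This bound does not depend on $\varphi$. Letting $\lambda'\downarrow\lambda$ and $e'\downarrow e(P)$ completes the proof. ∎

### B.5 Proofs of Proposition 2 and Corollary 1

*Upper bounds.* For sampling-valid tests, repeat B.4 without conditioning on $S=0$. We may take $A_0=g_1\otimes g_1$ with $g_1\to s_\perp$, which gives the bound $\|s\|_*=\sqrt{2\mathcal I-1}$. For tests exact under $H_F$, use the populations of Step 2 with $h=0$. Then $A_0=0$, and the bound is $\|s\otimes s\|_{\mathrm{HS}}=\mathcal I$.

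*Attainability.* Take a fixed, not necessarily monotone, score $m$ with a bounded Lipschitz derivative and $\mathbb E_Pm'>0$. Under independent sampling, Proposition 1 holds with $D=0$ and with $B_N$ computed from the sampling law. Inequality (2) is then trivial.

The proof in B.3 therefore gives a sampling-valid test with efficiency at least $\langle m,s\rangle/\|m\|_\circ$. The supremum of this ratio is $\|s\|_*$.

Under $H_F$ alone, use the Fisher randomization test based on $|M|^2$. By (6), its limit is a chi-squared test with noncentrality $\mu^2|h|^2/\operatorname{Var}_Pm$. Its efficiency is $\langle m,s\rangle^2/\|m\|^2$, whose supremum is $\mathcal I$. This proves Proposition 2. ∎

*The corollary.* In the inner product belonging to $\|\cdot\|_\circ$,
$$
\langle m,s\rangle=\langle m,2s-x\rangle_\circ,\qquad\|2s-x\|_\circ^2=2\mathcal I-1 .
$$
By (4), $e(P)$ is the norm of the projection of $2s-x$ onto $\mathcal C$ in this inner product. This gives the upper bound and its equality case.

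The identity score has ratio one in (1). For non-Gaussian $P$, the perturbation in B.2 has ratio greater than one. For Gaussian $P$, the upper bound is one. Finally, the bounds involving $\mathcal J$ follow from $0\le\operatorname{Cov}_P(y,m)^2\le\operatorname{Var}_Pm$. ∎

## References

Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. *Ann. Statist.* 42, 850–871.

Athey, S., Bickel, P. J., Chen, A., Imbens, G. W. and Pollmann, M. (2023). Semiparametric estimation of treatment effects in randomized experiments. *J. R. Stat. Soc. B* 85. arXiv:2109.02603.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* 89, 1012–1016.

Chernoff, H. and Savage, I. R. (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. *Ann. Math. Statist.* 29, 972–994.

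Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. *J. R. Stat. Soc. B* 84, 295–320. arXiv:2002.06654.

Ding, P. (2017). A paradox from randomization-based causal inference. *Statist. Sci.* 32, 331–345.

Feng, O. Y., Kao, Y.-C., Xu, M. and Samworth, R. J. (2024). Optimal convex $M$-estimation via score matching. arXiv:2403.16688.

Fogarty, C. B. (2026). Gaussian comparison above the median. arXiv:2607.06874.

Ghosh, A., Deb, N., Karmakar, B. and Sen, B. (2021). Robustness and efficiency of Rosenbaum's rank-based estimator in randomized trials: a design-based perspective. arXiv:2111.15524.

Hoff, P. (2022). Smaller $p$-values via indirect information. *J. Amer. Statist. Assoc.* 117. arXiv:1907.12589.

Ingster, Y. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. *J. Amer. Statist. Assoc.* 112, 1759–1769.

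Loh, W. W., Richardson, T. S. and Robins, J. M. (2017). An apparent paradox explained. *Statist. Sci.* 32, 356–361.

Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. *Econometrica* 71, 1027–1048.

Pratt, J. W. (1963). Shorter confidence intervals for the mean of a normal distribution with known variance. *Ann. Math. Statist.* 34, 574–586.

Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.

Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. *J. Amer. Statist. Assoc.* 116, 1898–1913.
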